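\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gn}{G_N}
\newcommand{\CN}{{\cal N}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CV}{{\cal V}}
\newcommand{\CG}{{\cal G}}
\newcommand{\ads}[1]{{\rm AdS}_{#1}}
\newcommand{\eds}[1]{{\rm EdS}_{#1}}
\newcommand{\sph}[1]{{\rm S}^{#1}}
\newcommand{\result}[1]{\begin{center}\begin{minipage}{0.85\textwidth}\it #1\end{minipage}\end{center}}

\begin{document}

\centerline{\Large \bf Reconstructing de Sitter entropy from flux}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sphere in an ${\rm AdS}\times{\rm S}$ compactification can be viewed as Euclidean de Sitter space, and its entropy is known to scale like the number of degrees of freedom of the dual theory. We turn this estimate into an equality. To all orders in the derivative expansion, the entropy is the Legendre transform of the central charge with respect to the fluxes that thread the thermal circle. The result extends to warped vacua. For the seven-sphere it identifies the entropy, including its first correction, with the grand potential of a one-dimensional Fermi gas. We also show that in every smooth AdS vacuum of eleven-dimensional, type IIB or type IIA supergravity, the entropy of an internal horizon is at most $2$, $3$ or $4$ times the action, respectively.
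\end{abstract}

\section{Introduction}

A cosmological horizon carries an entropy~\cite{gh}, and we do not know in general what this entropy measures. For black holes, progress came from examples in which both sides of a proposed formula could be computed, coefficients included. Balasubramanian, Ho\v{r}ava and Minic (BHM) found a source of examples for Euclidean de Sitter space (EdS)~\cite{bhm}. They read the sphere in $\ads{d+1}\times\sph{D}$ as $\eds{D}$, and made its Newton constant finite by keeping a region of AdS about one curvature radius in size. In the four basic compactifications the horizon entropy then grows as $N^2$, $N^{3/2}$, $N^3$ and $Q_1Q_5$, just as the number of degrees of freedom of the dual theory does. They asked whether there is a precise quantum mechanical dual behind this agreement.

A match of exponents does not say which field theory quantity the entropy is. These backgrounds have a single curvature scale, so many quantities grow in the same way. One needs a formula that survives higher-derivative corrections and applies to vacua with several scales.

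Later work has approached the question from three sides. Codimension-two surfaces in the internal sphere have been proposed as measures of entanglement between sectors of the dual theory~\cite{internal}, at the level of the area formula. Bobev, Hertog, Hong, Karlsson and Reys~\cite{bhhkr} related the entropy of a different de Sitter saddle, the continuation of the $\ads{4}$ factor, to twice the ABJM free energy. They worked to four derivatives, checked the logarithmic term, and conjectured the rest. Most recently, the M-theory action at fixed three-form potential has been identified with the ABJM grand potential~\cite{mu}. To our knowledge, none of this work gives an exact expression for the entropy of the BHM horizon.

In this note we derive one. With the BHM cutoff, normalized as in section~\ref{horizons}, it reads
\begin{equation}
S=4\pi\Big(\sum_{\rm threading}N^I\frac{\partial}{\partial N^I}-1\Big)\,a^* .
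\label{intro}
\end{equation}
Here $a^*$ is the central charge, and the sum runs over the fluxes that thread the Euclidean time circle of de Sitter space. The formula holds for Wald's entropy with arbitrary local corrections to the action. It needs no supersymmetry, and it extends to warped vacua and to horizons that are not static. It shows that the entropy can be parametrically smaller than the central charge. We then prove that in smooth supergravity vacua the entropy is never parametrically larger.

The ideas behind (\ref{intro}) have a history. That the entropy of a closed Euclidean solution is minus its action goes back to Gibbons and Hawking~\cite{gh}, the role of the electric ensemble to~\cite{hr}, and the link with Noether charges to~\cite{iw2}. Legendre transforms play a similar part in Sen's entropy function~\cite{sen}, and derivatives with respect to $N$ appear in the holographic Smarr relation for black holes~\cite{kr}. Our contribution is the law for internal horizons of general flux vacua, its consequences for the dual theories, and the bound.

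\section{Standard facts}

\subsection{Reducing on AdS}

We consider smooth backgrounds without localized sources,
\begin{equation}
ds^2=e^{2A(y)}\,ds^2_{d+1}+g_{ij}(y)\,dy^idy^j ,\qquad d\geq2 .
\end{equation}
The metric $ds^2_{d+1}$ is that of AdS with unit radius, and $g$ is a metric on a closed, connected, oriented manifold $X$ of dimension $D$. We write $\Omega_m$ for the volume of the unit $m$-sphere.

Any field strength that fills AdS is traded for its internal dual by a Legendre transformation. The Euclidean action per unit volume of AdS is then a functional on $X$ (see, e.g.,~\cite{lmmt}),
\begin{equation}
I[g,\varphi,F]=\int_X\sqrt g\,\CL .
\label{action}
\end{equation}
The Lagrangian is a local covariant function of the metric, its curvature, the scalars $\varphi^r$ (including $A$), the internal field strengths $F_a$, and their covariant derivatives. Chern-Simons couplings among the forms do not appear in $\CL$. They appear in the Bianchi identities
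\begin{equation}
dF_a={\cal P}_a(F),
\label{bianchi}
\end{equation}
where the ${\cal P}_a$ are wedge polynomials with constant coefficients. For example, $dF_4=0$ and $dF_7=-\frac12F_4\wedge F_4$ in eleven dimensions. Equations (\ref{action}) and (\ref{bianchi}) define our class of theories. They describe the M-theory and type II effective actions order by order in derivatives, apart from the anomaly coupling treated in section~\ref{anomaly}. For $X=\sph{D}$, this is the theory of gravity on EdS considered by BHM.

Let $N^I$ be the Page charges. The variations of $F$ that respect (\ref{bianchi}) and keep the $N^I$ fixed are those induced by varying the gauge potentials. A vacuum is a stationary point of $I$ at fixed $N^I$. As usual in the classical theory, we treat the charges as continuous, and we assume that the vacuum belongs to a differentiable family $\Phi(N)$. Set $f(N)=I[\Phi(N)]$. Any variation $\delta\Phi$ that respects (\ref{bianchi}) differs from $\delta N^I\partial_I\Phi$ by a variation at fixed charge. Therefore
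\begin{equation}
\delta I=\delta N^I\,\partial_If .
\label{first}
\end{equation}

\subsection{The number of degrees of freedom}

The AdS/CFT dictionary relates the value of the effective Lagrangian on AdS to a central charge, in the presence of arbitrary higher-derivative terms~\cite{astar}:
\begin{equation}
a^*=\frac{\Omega_{d-1}}{2d}\,f .
\label{astar}
\end{equation}
For $d=2$ this is $c/12$. For $d=3$ it is $F_{S^3}/2\pi$, where $F_{S^3}$ is the sphere free energy. For $d=4$ and $d=6$ it is the $a$-anomaly. We take $a^*$ as the precise meaning of the number of degrees of freedom.

At two derivatives, in Einstein frame,
\begin{equation}
f=\frac{d}{8\pi\gn}\int_X\sqrt g\,e^{(d-1)A} .
\label{ftwo}
\end{equation}
To see this, shift $A$ by a constant $\lambda$. The term in $I$ that comes from the curvature of AdS is $T=\frac{d(d+1)}{16\pi\gn}\int\sqrt g\,e^{(d-1)A}$, and it scales as $e^{(d-1)\lambda}$. All other terms scale as $e^{(d+1)\lambda}$. Stationarity gives $(d+1)f=2T$.

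\subsection{Horizons}
\label{horizons}

Let $\xi\neq0$ be a Killing vector of $X$ that preserves all the fields. Its horizon $\Sigma=\bigcup_b\Sigma_b$ is the union of the codimension-two components of its zero set. Near $\Sigma_b$ we have $\xi=\kappa_b\partial_\vartheta$ in normal polar coordinates $(\rho,\vartheta)$, with constant $\kappa_b>0$. This orients $\Sigma_b$. When $\xi$ rotates one plane of a round sphere, $\Sigma=\sph{D-2}$ is the de Sitter horizon.

Wald's entropy~\cite{iw1} per unit volume of AdS is
\begin{equation}
s=-2\pi\int_\Sigma P^{ijkl}\epsilon_{ij}\epsilon_{kl},\qquad
P^{ijkl}=\frac{1}{\sqrt g}\frac{\delta I}{\delta R_{ijkl}},
\label{wald}
\end{equation}
where $\epsilon$ is the binormal and $\epsilon_{ij}\epsilon^{ij}=2$. At two derivatives $s=\frac1{4\gn}\int_\Sigma e^{(d+1)A}$, so
\begin{equation}
\frac sf=\frac{2\pi}{d}\,\frac{\int_\Sigma e^{(d+1)A}}{\int_Xe^{(d-1)A}} .
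\label{ratio}
\end{equation}
Suppose that $X$ is a warped product with a round $\sph{m}$ of radius $\ell$, and that $\xi$ rotates one of its planes. Since $2\pi\Omega_{m-2}=(m-1)\Omega_m$, equation (\ref{ratio}) becomes
\begin{equation}
\frac sf=\frac{m-1}{d}\;\overline{e^{2A}/\ell^2},
\label{fibre}
\end{equation}
where the bar is the average with weight $\sqrt g\,e^{(d-1)A}$.

If a region of volume $\CV$ is kept in the unit-radius AdS, the entropy is $S=\CV s$. The BHM region has periodic global time and a radial cutoff. Taking the period to be $2\pi$ and the areal radius to be at most $\varepsilon$ gives
\begin{equation}
\CV=\frac{2\pi\,\Omega_{d-1}}{d}\,\varepsilon^d,\qquad \CV f=4\pi\varepsilon^da^* .
\label{volume}
\end{equation}
We quote $S$ at $\varepsilon=1$. This is a convention, and the ratio $s/f$ does not depend on it.

\section{Seeking an exact law}

\paragraph{No universal ratio:}
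One might hope that $S$ is a fixed multiple of $a^*$. But for $\eds{3}$, $\eds{4}$, $\eds{5}$ and $\eds{7}$, equation (\ref{fibre}) gives $s/f=1$, $2$, $1$ and $\frac12$. Even the scaling can fail. In the IIB vacuum $\ads{3}\times\sph{3}_+\times\sph{3}_-\times\sph{1}$, the radii obey $\ell_\pm^2\propto Q_\pm$ and $e^{-2A}=\ell_+^{-2}+\ell_-^{-2}$, where $Q_\pm$ are the fivebrane charges~\cite{gmms}. The horizon of $\sph{3}_+$ therefore has
\begin{equation}
\frac sf=\frac{Q_-}{Q_++Q_-},
\label{counter}
\end{equation}
which tends to zero when $Q_+\gg Q_-$.

\paragraph{The law:}
Call a nonempty horizon {\it null-homologous} if
\begin{equation}
\sum_b\kappa_b^{-1}[\Sigma_b]=0\quad{\rm in}\quad H_{D-2}(X,{\mathbb R}).
\label{homology}
\end{equation}
This is automatic when $b_2(X)=0$, and it holds for the de Sitter horizon in any product $\sph{D}\times Y$. Our main result is the following.

\result{Consider a vacuum of any theory of the form (\ref{action}), (\ref{bianchi}), and a symmetry $\xi$ with a null-homologous horizon. Let $\CN$ be the operator (\ref{euler}) that rescales the fluxes threading the orbits of $\xi$. Then
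\begin{equation}
s=(\CN-1)f .
\label{law}
\end{equation}}

With (\ref{volume}) this is (\ref{intro}). To derive it we construct an angle around the horizon, use the angle to rescale the fluxes, and compute the change in the action in two ways.

\subsection{An angle around the horizon}

We first show that there is a closed, $\xi$-invariant one-form $\alpha$ on $X\setminus\Sigma$ with
\begin{equation}
\alpha(\xi)=1,\qquad \alpha=\kappa_b^{-1}d\vartheta+{\rm smooth}\quad{\rm near}\ \Sigma_b .
\label{alpha}
\end{equation}
On the round sphere it is the differential of Euclidean static time.

In a tube around $\Sigma_b$, let $\psi_b$ be the angular form of the normal connection. Locally it is $d\vartheta$ plus a one-form on $\Sigma_b$. Choose cutoffs $\chi_b(\rho)$ equal to one near $\rho=0$, and set $\alpha_0=\sum_b\chi_b\psi_b/\kappa_b$. Then $d\alpha_0$ extends to a smooth, closed, invariant two-form supported in the tubes. Its integral over a normal disc of $\Sigma_b$ is $-2\pi/\kappa_b$. By the Thom isomorphism its class is Poincar\'e dual to $-2\pi\sum_b[\Sigma_b]/\kappa_b$, which vanishes.

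Hence $d\alpha_0=d\beta$ for some $\beta$ that is smooth on all of $X$. We make $\beta$ invariant by averaging over the closure of the flow of $\xi$, which is a compact group. Put $\alpha=\alpha_0-\beta$. As $\alpha$ is closed and invariant, $\alpha(\xi)$ is constant on the connected set $X\setminus\Sigma$. Its limit at $\Sigma$ is $1$, which proves (\ref{alpha}).

\subsection{Rescaling the fluxes}

On invariant forms, define
\begin{equation}
\Pi\,\omega=\alpha\wedge\iota_\xi\omega .
\end{equation}
This picks out the part of $\omega$ with a leg along the thermal circle. Although $\alpha$ is singular, $\Pi\omega$ is smooth. Indeed, near $\Sigma_b$ a smooth invariant form can be written as
\begin{equation}
\omega=\omega_0+\rho\,d\rho\wedge\omega_1+\rho^2d\vartheta\wedge\omega_2+\rho\,d\rho\wedge d\vartheta\wedge\omega_3 ,
\end{equation}
where the $\omega_i$ have legs only along $\Sigma_b$ and depend smoothly on $\rho^2$. The singular part $d\vartheta\wedge\iota_{\partial_\vartheta}$ of $\Pi$ removes the first two terms and keeps the last two, each of which is smooth.

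From $d\alpha=0$, $\alpha(\xi)=1$ and $d\iota_\xi\omega=-\iota_\xi d\omega$ we get
\begin{gather}
d\,\Pi=\Pi\,d,\qquad \Pi^2=\Pi,\qquad \Pi\omega\wedge\Pi\omega'=0,\nonumber\\
\Pi(\omega\wedge\omega')=\Pi\omega\wedge\omega'+\omega\wedge\Pi\omega' .
\end{gather}
Thus $1+t\Pi$ commutes with $d$ and preserves wedge products. It follows that $F_a+t\,\Pi F_a$ solves the Bianchi identities (\ref{bianchi}) for every $t$. We define
\begin{equation}
\CN=\frac{d}{dt}N^I[F+t\,\Pi F]\Big|_{t=0}\;\frac{\partial}{\partial N^I} .
\label{euler}
\end{equation}

This operator is easy to evaluate. Invariant forms compute the cohomology of $X$, so $\Pi$ acts on cohomology as a projector. We say that a class threads the circle if $\Pi=1$ on it. Suppose the charges are periods of closed forms built from the $F_a$ and from globally defined invariant potentials, as in all our examples. In a basis adapted to $\Pi$, we then have $\CN=\sum_{\rm threading}N^I\partial_I$. A flux of top degree always threads, and the Romans mass never does. On $\sph{D}\times Y$, the threading classes are those containing the volume form of the sphere.

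\subsection{The entropy as a boundary term}

Now regard $g$, $\varphi$ and $F$ as unconstrained tensors, and write
\begin{equation}
\delta(\sqrt g\,\CL)=\sqrt g\,\big(E^{ij}\delta g_{ij}+E_r\delta\varphi^r+Y^a\!\cdot\delta F_a+\nabla_i\theta^i\big).
\label{vary}
\end{equation}
Take $\delta$ to be the Lie derivative along an arbitrary vector $v$. The left side is then $\sqrt g\,\nabla_i(v^i\CL)$. On the right we use $\delta g_{ij}=2\nabla_{(i}v_{j)}$ and $\delta F=\nabla_vF+\nabla_iv^j\,dy^i\wedge\iota_jF$. Define
\begin{equation}
U^i{}_j=2E^i{}_j+Y^a\!\cdot(dy^i\wedge\iota_jF_a),\qquad
J^i=\theta^i+U^i{}_jv^j-v^i\CL .
\end{equation}
Equation (\ref{vary}) says that $\nabla_iJ^i=v^jZ_j$, with $Z_j$ independent of $v$. Integrating over $X$ for arbitrary $v$ shows that $Z_j=0$. So $J$ is conserved identically, and $J^i=\nabla_jQ^{ij}$ for a local antisymmetric tensor $Q$.

Iyer and Wald showed that $\theta$ can be chosen so that
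\begin{equation}
Q^{ij}=-2P^{ijkl}\nabla_kv_l+W^{ijk}v_k ,
\label{charge}
\end{equation}
with $W$ a local tensor (Lemma 3.1 and Proposition 4.1 of~\cite{iw1}). The first term is fixed by the part of $J$ with two derivatives of $v$. The term $U^i{}_jv^j$ has no such part, so (\ref{charge}) holds off shell. As a check of signs, take $\CL=-R/16\pi\gn$ and $v$ Killing. Then $J^i=R^{ij}v_j/8\pi\gn$ and $Q^{ij}=\nabla^iv^j/8\pi\gn$, as they should be.

Set $v=\xi$. All variations of the fields vanish, so $\theta=0$. Contracting with $\alpha$ and using $d\alpha=0$ gives
\begin{equation}
2E^{ij}\alpha_i\xi_j+Y^a\!\cdot\Pi F_a-\CL=\nabla_j(\alpha_iQ^{ij}).
\end{equation}
Integrate this over $X$ with thin tubes around $\Sigma$ removed. On the boundary of a tube, $\alpha$ has an angular component $1/\kappa_b\rho+O(1)$, and the circumference is $2\pi\rho$ to leading order. Also $Q^{ij}=-2\kappa_bP^{ijkl}\epsilon_{kl}+O(\rho)$, because $\xi=O(\rho)$ and $\nabla_k\xi_l=\kappa_b\epsilon_{kl}$ on $\Sigma_b$. The outward normal is $-\partial_\rho$. The boundary term therefore tends to $\sum_b\frac{\pi}{\kappa_b}\int_{\Sigma_b}Q^{ij}\epsilon_{ij}$, which is (\ref{wald}). We obtain
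\begin{equation}
\int_X\sqrt g\,\big(2E^{ij}\alpha_i\xi_j+Y^a\!\cdot\Pi F_a\big)=I+s .
\label{offshell}
\end{equation}

So far we have not used the equations of motion. At a vacuum, varying the metric at fixed $F$ in (\ref{first}) gives $E^{ij}=0$. The variation $\delta F=\Pi F$ is smooth and respects the Bianchi identities, so (\ref{first}) also gives $\int\sqrt g\,Y^a\cdot\Pi F_a=\CN f$. Then (\ref{offshell}) reads $\CN f=f+s$. This proves (\ref{law}).

\subsection{The anomaly coupling}
\label{anomaly}

M-theory also contains the coupling $C_3\wedge X_8$, where $X_8$ is built from Pontryagin forms, and type IIA contains its reduction. Pontryagin forms are conformally invariant and vanish on AdS, and our metric is conformal to a direct product. For $d\geq3$, then, the coupling matters only when the four-form fills AdS. This is the case of M-theory on $\ads{4}\times X_7$. (We do not treat the coupling for $d=2$, where our examples are in type IIB.)

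On $\ads{4}\times X_7$ the membrane charge becomes $N=\hat N[F]+\nu[g]$. Here $\hat N$ is the flux computed from the forms and $\nu$ is a gravitational Chern-Simons invariant of $X_7$. Its variation is $\delta\nu=\int\sqrt g\,K^{ij}\delta g_{ij}$, where $K$ is built from the curvature and one epsilon tensor. Equation (\ref{first}) now gives $E^{ij}=K^{ij}\partial_Nf$.

Suppose that $\xi$ is static and that $\alpha$ is proportional to $\xi_idy^i$, as on the round sphere and its quotients. Reflection of Euclidean time is a local isometry that reverses orientation. It therefore sends $K^{ij}\xi_i\xi_j$ to minus itself, and this component vanishes. The first term of (\ref{offshell}) drops out as before, and (\ref{law}) holds with $\CN=\hat N\partial_N$. On the round $\sph{7}$, which bounds a flat ball, $\hat N=N$.

\subsection{Three checks}

\paragraph{Several fluxes:}
The vacuum $\ads{3}\times\sph{3}_+\times\sph{3}_-\times\sph{1}$ has $c=6Q_1Q_+Q_-/(Q_++Q_-)$~\cite{gmms}. The charges $Q_1$ and $Q_+$ thread the circle in $\sph{3}_+$, while $Q_-$ does not. Applying $Q_1\partial_{Q_1}+Q_+\partial_{Q_+}-1$ to $c$ reproduces (\ref{counter}).

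\paragraph{Higher derivatives:}
On a round sphere with one flux, $I=\Omega_D\ell^D\CL(A,x,q)$, with $x=\ell^{-2}$ and $q=N\ell^{-D}$. Maximal symmetry gives $P^{ijkl}\epsilon_{ij}\epsilon_{kl}=2\partial_x\CL/D(D-1)$, and so $s=-\frac2D\Omega_D\ell^Dx\,\partial_x\CL$. Stationarity in $\ell$ requires $D\CL=2x\partial_x\CL+Dq\partial_q\CL$. Hence $s=\Omega_D\ell^D(q\partial_q\CL-\CL)=N\partial_Nf-f$, for any $\CL$.

\paragraph{Warping and rotation:}
The $\ads{4}\times\sph{6}$ vacuum of massive IIA found in~\cite{gjv} has all its fluxes turned on. Its Einstein frame metric is proportional to
\begin{equation}
p^{1/2}q^{1/8}\Big[ds^2_4+\frac32\,d\theta^2+\frac{6\sin^2\theta}{p}\,ds^2_{{\mathbb{CP}}^2}+\frac{9\sin^2\theta}{q}\,\eta^2\Big].
\end{equation}
Here $p=3+\cos2\theta$ and $q=5+\cos2\theta$, and $ds^2_{{\mathbb{CP}}^2}+\eta^2$ is the unit metric on $\sph{5}\subset{\mathbb C}^3$. The rotation of one complex coordinate is a symmetry, and it is not static. Its horizon is an $\sph{4}$. The only charges are the Romans mass $k$ and the six-form flux $N$, and localization gives $F_{S^3}\propto k^{1/3}N^{5/3}$. So (\ref{law}) predicts $s/f=\frac23$. Evaluating (\ref{ratio}) directly,
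\begin{equation}
\frac sf=\frac{2\pi}3\,\frac{36\pi^2\int_0^\pi p\,\sin^3\theta\,d\theta}{108\pi^3\int_0^\pi\sin^5\theta\,d\theta}
=\frac{2\pi}{3}\,\frac{36\pi^2\cdot\frac{16}5}{108\pi^3\cdot\frac{16}{15}}=\frac23 .
\end{equation}

\section{De Sitter entropy}

We can now compute the entropy in the four BHM compactifications from field theory data. Loops of massless fields are not part of the local action (\ref{action}). They contribute to $a^*$ at order $N^0$ or $\log N$~\cite{loops}. The local action gives a series in powers of the charges, and by the dictionary (\ref{astar}) its growing terms are those of the field theory result. The law then determines every growing term of the Wald entropy. We do not need the explicit form of the higher-derivative couplings.

\paragraph{{\bf EdS}$_5\times${\bf AdS}$_5$:}
The $SU(N)$ Yang-Mills theory has $a^*=(N^2-1)/4$ at all couplings. Thus
\begin{equation}
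S_5=\pi N^2+O(1).
\end{equation}
The planar entropy receives no correction at any order in $\alpha'$.

\paragraph{{\bf EdS}$_7\times${\bf AdS}$_4$:}
The dual is the ABJM theory at level one. Mari\~no and Putrov~\cite{mp} showed that its sphere partition function $Z(N)=e^{-F_{S^3}}$ is that of $N$ free fermions on a line:
\begin{gather}
\Xi(\mu)\equiv\sum_NZ(N)\,e^{\mu N}=\det(1+e^\mu\hat\rho),\nonumber\\
\hat\rho=\frac1{2\cosh(\hat x/2)}\,\frac1{2\cosh(\hat p/2)},\qquad[\hat x,\hat p]=2\pi i .
\end{gather}
Their large $\mu$ and large $N$ results are
\begin{align}
\log\Xi&=\frac{2}{3\pi^2}\,\mu^3+\frac38\,\mu+O(1),\label{grand}\\
F_{S^3}&=\frac{\pi\sqrt2}3\,N^{3/2}-\frac{3\pi}{8\sqrt2}\,N^{1/2}+O(\log N).
\end{align}
Since $a^*=F_{S^3}/2\pi$, the law gives
\begin{equation}
S_7=\frac{\pi\sqrt2}3\,N^{3/2}+\frac{3\pi}{8\sqrt2}\,N^{1/2}+O(1).
\label{s7}
\end{equation}
The eight-derivative correction has opposite signs in the entropy and in the free energy.

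The combination $N\partial_NF_{S^3}-F_{S^3}$ is a grand potential. Fix $\mu$ by the saddle point relation $N=2\mu^2/\pi^2+3/8$ and substitute in (\ref{grand}). The result is half of (\ref{s7}). For a general region of AdS this means
\begin{equation}
S_7=\frac{3\CV}{4\pi^2}\,\log\det(1+e^\mu\hat\rho)+O(1).
\label{fermi}
\end{equation}
The prefactor is $2$ for the BHM cutoff. If Euclidean AdS is instead replaced by a closed hyperbolic four-manifold, then $\CV=4\pi^2\chi/3$ and the prefactor is the Euler number $\chi$. So the entropy of $\eds{7}$ is computed by an explicit quantum mechanical system, with its coefficient and its first correction. The grand potential is known to equal minus the action at fixed potential~\cite{mu}. Equation (\ref{fermi}) shows that it is also a local integral over the de Sitter horizon.

The quotient $\sph{7}/{\mathbb Z}_k$ checks our treatment of the anomaly. At level $k$ the growing part of $\log\Xi$ is $\frac{2\mu^3}{3\pi^2k}+(\frac k{24}+\frac1{3k})\mu$~\cite{mp}, and $N-\hat N=\frac1{24}(k-\frac1k)$~\cite{bh}. The law replaces $\log\Xi$ in (\ref{fermi}) by
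\begin{equation}
\log\Xi-(N-\hat N)\mu=\frac1k\Big(\frac{2}{3\pi^2}\,\mu^3+\frac38\,\mu\Big)+O(1).
\end{equation}
This is $1/k$ times the answer on the covering sphere, as it must be for a local integral.

\paragraph{{\bf EdS}$_4\times${\bf AdS}$_7$:}
The $A_{N-1}$ $(2,0)$ theory has $a^*=(16N^3-9N-7)/48$~\cite{cdy}. The term linear in $N$ comes from the eight-derivative action, and $N\partial_N-1$ annihilates it. Hence
\begin{equation}
S_4=\frac{8\pi}3\,N^3+O(1).
\end{equation}
At fixed flux, the eight-derivative corrections to the area and to Wald's integrand cancel exactly.

\paragraph{{\bf EdS}$_3\times${\bf AdS}$_3$:}
On $\sph{3}\times K3$ or $\sph{3}\times T^4$, both the onebrane and the fivebrane flux thread the circle. The central charge is $c=6Q_1Q_5+O(1)$, so
\begin{equation}
S_3=2\pi Q_1Q_5+O(1)=\frac{\pi c}3+O(1).
\end{equation}

\section{How large can the entropy be?}

Equation (\ref{counter}) shows that $s/f$ has no positive lower bound. It does have an upper bound in two-derivative supergravity, and here we need no assumption about homology or about families of solutions.

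\result{In any smooth AdS vacuum of supergravity with closed internal space and $d\geq2$, the horizon of any internal symmetry obeys
\begin{equation}
s\leq\begin{cases}2f&\text{in eleven dimensions,}\\ 3f&\text{in type IIB,}\\ 4f&\text{in type IIA, with or without Romans mass.}\end{cases}
\label{bound}
\end{equation}}

Equivalently, $S\leq8\pi a^*$, $12\pi a^*$ or $16\pi a^*$. The proof combines Bochner's formula with integrated field equations, in the manner of~\cite{mn}. We may assume that $\Sigma$ is nonempty. Write
\begin{equation}
\langle h\rangle=\frac1{8\pi\gn}\int_X\sqrt g\,e^{(d+1)A}\,h ,
\end{equation}
and let $\Box$ and $R_{MN}$ refer to the full $n$-dimensional metric. Note that $\langle\Box h\rangle=0$ for smooth functions $h$ on $X$.

\paragraph{Geometry:}
Let $V=|\xi|$ and $u=\xi/V$. A Killing vector obeys $\frac12\Box V^2=|\nabla\xi|^2-R_{MN}\xi^M\xi^N$. Away from its zeros, this gives
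\begin{equation}
\Box\log V=w-R_{uu},\qquad w=\frac{|\nabla\xi|^2-2|\nabla V|^2}{V^2}.
\end{equation}
The tensor $\nabla\xi$ is antisymmetric and $\nabla_MV=u^N\nabla_M\xi_N$. So $V^2w$ is the squared norm of the part of $\nabla\xi$ orthogonal to $u$. Thus $w\geq0$, with equality exactly when $\xi$ is static.

Integrate with tubes around the zero set removed. Near any component of that set $\partial_\rho\log V=1/\rho+O(1)$. Components of codimension four or more contribute nothing in the limit, while $\Sigma$ contributes $-2\pi$ times its weighted area. Therefore
\begin{equation}
s=\langle R_{uu}\rangle-\langle w\rangle .
\label{bochner}
\end{equation}

\paragraph{Field equations:}
With all field strengths internal and of degree $p_a$, the Einstein equation is
\begin{equation}
R_{MN}=\frac12\partial_M\phi\,\partial_N\phi+\sum_a\frac{e^{b_a\phi}}2\Big(\iota_MF_a\cdot\iota_NF_a-\frac{p_a-1}{n-2}\,g_{MN}|F_a|^2\Big).
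\label{einstein}
\end{equation}
There is no dilaton in eleven dimensions. In type II, $b=(5-p)/2$ for the Ramond-Ramond forms, $b=-1$ for $H_3$, and $b=1$ for its dual $H_7$. Define
\begin{equation}
e_a=\tfrac12\langle e^{b_a\phi}|F_a|^2\rangle,\qquad e_a^\parallel=\tfrac12\langle e^{b_a\phi}|\iota_uF_a|^2\rangle\leq e_a .
\end{equation}

Along AdS, the Ricci tensor is $-(d\,e^{-2A}+\Box A)$ times the metric. Integrating these components of (\ref{einstein}) and using (\ref{ftwo}),
\begin{equation}
f=\sum_a\frac{p_a-1}{n-2}\,e_a .
\label{fsum}
\end{equation}
The $uu$ component then gives $\langle R_{uu}\rangle=\sum_ae_a^\parallel-f$. Zero-forms have $e^\parallel=0$. So does $F_1$, because $\iota_\xi F_1$ is constant and vanishes on $\Sigma$. With (\ref{bochner}) we find
\begin{equation}
s+f=\sum_ae_a^\parallel-\langle w\rangle\leq\sum_{p_a\geq2}e_a .
\label{sumrule}
\end{equation}

It remains to compare this with (\ref{fsum}). In type IIA we add one quarter of the integrated dilaton equation, $\sum_ab_ae_a=0$, to five times (\ref{fsum}). The three theories give
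\begin{align}
3f&=e_4+2e_7 &&(n=11),\nonumber\\
4f&=e_3+2e_5+3e_7+e_{H_3}+3e_{H_7}&&({\rm IIB}),\\
5f&=e_2+2e_4+3e_6+e_{H_3}+4e_{H_7}&&({\rm IIA}).\nonumber
\end{align}
Every coefficient is at least one, and the Romans mass has dropped out. Each line is therefore at least the right side of (\ref{sumrule}). This proves (\ref{bound}).

\paragraph{Saturation:}
In eleven dimensions, equality holds exactly when $F_7=0$, $\xi$ is static, and $F_4$ has a leg along $\xi$ everywhere. The vacuum $\eds{4}\times\ads{7}$ has these properties, so the constant $2$ is optimal.

The type II constants are attained by known solutions with brane singularities. Both families below contain a round $\sph{2}$, so we can use (\ref{fibre}). The IIB $\ads{6}$ solutions~\cite{ads6} are built from a function $\CG$ on a disc that vanishes on the boundary. With $\sigma=-\CG\,\partial\bar\partial\CG$, the weight in (\ref{fibre}) is proportional to $\sigma$, and $e^{2A}/\ell^2=9+6|\partial\CG|^2/\sigma$. Integrating by parts, the average is $15$, so $s/f=3$.

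The IIA $\ads{7}$ solutions~\cite{ads7} are built from a function $h(z)$ on an interval, which we take to vanish at both ends. The weight is proportional to $-h\ddot h$, and $e^{2A}/\ell^2=16+8\dot h^2/(-h\ddot h)$. The average is $24$, so $s/f=4$. We do not know whether $3$ and $4$ are optimal among smooth type II vacua.

\section{Discussion}

We have shown that the entropy of Euclidean de Sitter space in the BHM picture is a Legendre transform of the central charge. It is of the same order as $a^*$ in their four examples because $a^*$ is then a power of the threading flux, and the ratio $s/f$ is that power minus one. The law and the bound together also restrict the dual theory. For a smooth supergravity vacuum with a null-homologous horizon,
\begin{equation}
1<\CN\log a^*\leq3,\ 4,\ 5
\end{equation}
in eleven dimensions, IIB and IIA respectively. The endpoints are the familiar $N^3$ growth of fivebranes and the $N^4$ and $N^5$ growth of the $\ads{6}$ and $\ads{7}$ families.

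Our results concern the local effective action. We have not included the entanglement of massless fields across the horizon, which should enter at order $N^0$ or $\log N$. It is natural to conjecture that (\ref{fermi}), with the renormalized volume $\CV=4\pi^2/3$, becomes exact once this is included, but we have not derived this. Nor have we treated the boundary terms that localized branes would add to the two proofs.

Finally, the construction remains Euclidean. The Fermi gas supplies a quantum mechanical partition function for $\eds{7}$, but we have not identified a Hilbert space for a Lorentzian de Sitter observer. Any such proposal within the BHM picture now has definite numbers to reproduce, including the positive $N^{1/2}$ term in $S_7$ and the absence of a term of order $N$ in $S_4$.

\end{document}
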